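\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\title[Weights and pole orders]{Monodromy weights and pole orders of Archimedean zeta functions}
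\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the order of a pole of the Archimedean zeta function of $f$ with two algebraic invariants studied by L\H{o}rincz and Yang: the weight level of $f^{-\alpha}$, and the multiplicity of $-\alpha$ as a root of a $b$-function. First, we determine all triples of integers that occur as these three invariants. In particular, poles of arbitrarily high order occur at weight level zero, which answers a question of L\H{o}rincz and Yang in the negative. Second, we show that the pole order is bounded by the monodromy weight of the class of $f^s$ in the nearby cycles. We compute this weight by Bernstein--Sato-type congruences, and we give an algebraic criterion for the bound to be attained. Finally, we give a negative answer to their question on the generation of the Hodge filtration by means of $p$-functions.
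\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex affine variety, $f$ a nonconstant regular function on $X$, and $\cM=(\cO_X)_f$. For $0\neq m\in\cM$, the integral
\[ Z_m(\varphi;s)=\int_X |m|^2|f|^{2s}\varphi \]
against a smooth compactly supported top form $\varphi$ continues meromorphically in $s$. For $\alpha\in\Q$, let $o_{m,\alpha}\geq 0$ be the largest pole order at $s=-\alpha$ as $\varphi$ varies. Gelfand's problem asks for these numbers when $m=1$.

Bernstein \cite{Ber72} bounded $o_{1,\alpha}$ by a sum of multiplicities of roots of the Bernstein--Sato polynomial $b_f(s)$. Poles were produced from the monodromy by Barlet \cite{Bar84}, and from Hodge theory by Loeser \cite{Loe85} and by Davis--L\H{o}rincz--Yang \cite{DLY}. Recently, L\H{o}rincz and Yang \cite[Theorem 1.11]{LY} showed that, past an explicit threshold, $o_{1,\alpha}$ equals the nilpotency index $n_\alpha$ of the logarithm of the monodromy. This paper is about the finitely many poles that come before that threshold.

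\subsection{Pole orders and weight levels}
Two algebraic invariants of $(m,\alpha)$ are studied in \cite{LY}. The \emph{weight level} $\omega_{m,\alpha}$ is the least $\ell\geq0$ with $mf^{-\alpha}\in W_{\dim X+\ell}(\cM f^{-\alpha})$. The number $\nu_{m,\alpha}$ is the stable multiplicity of $-\alpha$ in the power $b$-functions of $m$. For $0<\alpha\leq 1$, one simply has $\nu_{1,\alpha}=\mult_{s=-\alpha}b_f(s)$. By \cite[Theorem 1.3 and Proposition 6.8]{LY},
\begin{equation}\label{eq:LY}
\omega_{m,\alpha}\leq\nu_{m,\alpha},\qquad o_{m,\alpha}\leq\max\{\omega_{m,\alpha},\,\nu_{m,\alpha}-1\}.
\end{equation}
It is asked in \cite[Question 6.11]{LY} whether $o_{m,\alpha}\leq\omega_{m,\alpha}$ always holds. Our first result says that the three invariants satisfy no relation besides \eqref{eq:LY}.

\begin{thm}\label{thm:triples}
For integers $o,\omega,\nu\geq0$, the following are equivalent.
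\begin{enumerate}
\item[(a)] $(o,\omega,\nu)=(o_{m,\alpha},\omega_{m,\alpha},\nu_{m,\alpha})$ for some $X,f,m,\alpha$.
\item[(b)] $\omega\leq\nu$ and $o\leq\max\{\omega,\nu-1\}$.
\item[(c)] There is a polynomial $f$ such that $-\frac1{10}$ has multiplicity $\nu$ as a root of $b_f(s)$, the element $f^{-1/10}$ has weight level $\omega$, and $|f|^{2s}$ has pole order $o$ at $s=-\frac1{10}$.
\end{enumerate}
\end{thm}

The main step is the following family of examples.

\begin{thm}\label{thm:examples}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] Let $p>3(n-1)$ be odd, $q=z_1^2+\dots+z_7^2$, and
\[ f=q\cdot(x_2\cdots x_n)^2+q^3+x_2^p+\dots+x_n^p. \]
Then $f^{-3/2}\in\sD\cdot f^{-1/2}$ and $\omega_{1,3/2}=0$, while
\[ o_{1,3/2}=n-2,\qquad \nu_{1,3/2}=\mult_{s=-3/2}b_f(s)=n-1. \]
\item[(b)] Let $p>2n$, $f=(x_1\cdots x_n)^2+x_1^p+\dots+x_n^p$ and $m=x_1^p$. Then
\[ (o_{m,3/2},\,\omega_{m,3/2},\,\nu_{m,3/2})=(n-2,\,0,\,n-1). \]
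\end{enumerate}
\end{thm}

Saito \cite{Sai21} found the first root $-\alpha$ of a $b$-function with $f^{-\alpha}\in\sD\cdot f^{-\alpha+1}$. For $\alpha\in(0,1)$, such a root is not a pole provided it is simple \cite[Theorem 1.2]{DLY}. Part (a), applied to $f^2$, shows that simplicity cannot be dropped.

The proof of Theorem \ref{thm:triples} also needs the opposite phenomenon: a simple root which is not a pole although the weight level is positive (Proposition \ref{prop:isotropic}).

\subsection{The monodromy level}
Weights do control the pole order once they are measured on the nearby cycles. Let $\iota$ be the graph embedding of $f$. The element $mf^s$ has a class $u$ in $\Psi=\gr_V^\alpha\iota_+\cM$ (see \S\ref{sec:lattices}). Let $W_\bullet\Psi$ be the monodromy filtration of $N=s+\alpha$, centered at $0$. We define the \emph{monodromy level} by
\[ \kappa_{m,\alpha}=\min\{\ell\geq0\mid u\in W_{\ell-1}\Psi\}. \]

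\begin{thm}\label{thm:kappa}
Write $\kappa=\kappa_{m,\alpha}$ and fix an integer $k\geq\alpha$.
\begin{enumerate}
\item[(a)] We have
\[ \max\{o_{m,\alpha},\omega_{m,\alpha}\}\leq\kappa\leq\max\bigl\{\omega_{m,\alpha},\,\min\{\nu_{m,\alpha}-1,\,n_\alpha-2\}\bigr\}. \]
\item[(b)] For $\ell\geq0$, we have $\kappa\leq\ell$ if and only if for each $j\geq0$ there is $P_j\in\sD_X[s]$ with
\[ P_j\cdot f^{s+k}\equiv(s+\alpha)^{\ell+j}mf^s \pmod{(s+\alpha)^{\ell+2j+1}\cM[s]f^s}. \]
\item[(c)] Suppose $\kappa\geq1$, and let $\cU$ be the $\sD_X$-submodule of $\gr^W_{\kappa-1}\Psi$ generated by $u$. Then $o_{m,\alpha}=\kappa$, unless $\cU\oplus\cU$ embeds in $\gr^W_{\kappa-1}\Psi$.
\end{enumerate}
\end{thm}

The congruence with $j=0$ is the one that computes $\omega_{m,\alpha}$ in \cite[Theorem 1.6]{LY}. Since $n_\alpha\leq\dim X$ by the monodromy theorem, part (a) answers \cite[Question 6.11]{LY} positively when $\dim X\leq2$. By Theorem \ref{thm:examples}(b), the answer is negative in every higher dimension.

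Part (c) gives the exact pole order whenever $\gr^W_{\kappa-1}\Psi$ is multiplicity-free. It also does so whenever $u$ generates $\Psi$, which is the situation of \cite[Theorem 1.11]{LY}.

\subsection{The Hodge filtration and $p$-functions}
Let $p_{m,\alpha}(s)$ be the monic generator of the ideal of polynomials $p(s)$ with $p(s)mf^s\in V^\alpha\iota_+\cM$. Following \cite[\S5.4]{LY}, let $\cP_\ell\subseteq\cM f^{-\alpha}$ be the span of the elements $mf^{-\alpha}$ with $\deg p_{m,\alpha}\leq\ell$, and put
\[ \cQ_0=\cP_0,\qquad \cQ_\ell=\cP_\ell+F_1\sD_X\cdot\cQ_{\ell-1}. \]
Then $\cQ_\ell$ is contained in the Hodge piece $F_\ell(\cM f^{-\alpha})$, with equality for $\ell=0$ and $\alpha=1$ \cite[Proposition 5.26 and Lemma 5.27]{LY}. Whether equality always holds is \cite[Question 5.28]{LY}.

\begin{thm}\label{thm:hodge}
Let $q=z_1^2+\dots+z_4^2$, $f=q^2+y^5$ and $\alpha=1$. Then $(y^5-q^2)/f^2$ lies in $F_1(\cM f^{-1})$ but not in $\cQ_1$.
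\end{thm}

\subsection{Methods and limitations}
The polynomials in Theorem \ref{thm:examples}(b) go back to Malgrange's examples of Jordan blocks of maximal size \cite{Mal73}. We choose $m$ so that its class is $N$ times a generator of such a block. To obtain examples with $m=1$, we replace one variable $x_1$ by a quadratic form of odd rank $r$. This has the effect of inserting the factor $|x_1|^{r-2}$ into the integral.

Our results fall short of a complete solution of Gelfand's problem. In the exceptional case of Theorem \ref{thm:kappa}(c), we have no formula for $o_{m,\alpha}$, and Proposition \ref{prop:isotropic} shows that it can be smaller than $\kappa_{m,\alpha}$. We also prove nothing about the $p$-adic counterpart of these questions, the strong monodromy conjecture with multiplicities.

\section{Nearby cycles and lattices}\label{sec:lattices}

In this section, we express our invariants through two lattices over a discrete valuation ring and prove Theorem \ref{thm:kappa}. This is the point of view of the Jantzen filtration \cite{BB93}. Since $X$ is affine, we identify sheaves with their global sections.

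\subsection{Recollections}
Set $N=s+\alpha$, $R=\C[s]_{(N)}$ and $\sD_R=\sD_X\otimes R$. For an integer $k\geq\alpha$, put
\[ \cE=(\cM\otimes R)f^s,\qquad \cL=\sD_R\cdot f^{s+k}. \]
The roots of $b_f(s)$ are negative \cite{Kas76}, so $\cL$ does not depend on $k$. Iterating the functional equation gives $N^c\cE\subseteq\cL$ for $c=\deg b_f$.

Because $p_{m,\alpha}(-\alpha)\neq0$ for all $m$, the module $\cE$ is the localization of $V^\alpha\iota_+\cM$ at $(N)$. By \cite[Lemma 4.6]{LY}, the module $\cL$ is the localization of $V^{>\alpha}\iota_+\cM$. Hence $\Psi=\cE/\cL$, and we let $u$ be the image of $mf^s$. In this notation, \cite[Theorems 1.1 and 1.6]{LY} and \cite[Corollary 2.7]{DLY} read
\begin{equation}\label{eq:defs}
\nu_{m,\alpha}=\min\{\ell\geq0\mid N^\ell u=0\},\qquad
\omega_{m,\alpha}=\min\{\ell\geq0\mid N^\ell u\in N^{\ell+1}\Psi\}.
\end{equation}
If $\cL=\sD_R\cdot f^{s+1}$, then $\nu_{1,\alpha}=\mult_{s=-\alpha}b_f(s)$ by the definition of $b_f(s)$.

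For $w,w'\in\cE$, let $Z_{w,w'}(\varphi;s)$ be the meromorphic continuation of $\int_X w\overline{w'}\varphi$, where conjugation leaves $s$ fixed. This pairing is Hermitian, and $Z_{Nw,w'}=Z_{w,Nw'}=NZ_{w,w'}$. We will use the following result.

\begin{thm}[{\cite[Theorem 1.8]{DLY}, \cite[Proposition 6.5]{LY}}]\label{thm:criterion}
For $w\in\cE$, the following are equivalent:
\begin{enumerate}
\item[(i)] $w\in\cL$;
\item[(ii)] $Z_{w,w'}$ is holomorphic at $-\alpha$ for all $w'\in\cE$;
\item[(iii)] $Z_{w,f^{s-k}}$ is holomorphic at $-\alpha$ for all $k\in\Z_{\geq0}$.
\end{enumerate}
\end{thm}

For meromorphic functions of $s$, we write $A\equiv B$ when $A-B$ is holomorphic at $-\alpha$.

\subsection{Adapted bases}
Fix $C>\deg b_f$. As $N$ is nilpotent on $\Psi$, we can write $\Psi$ as a direct sum of cyclic modules $R/N^{b_i}$. Lift their generators to elements $e_i\in\cE$.

The images of the $e_i$ in $\cE/N\cE$ form a basis of a complement to the image of $\cL$. Complete them to a basis of $\cE/N\cE$ using further elements $e_i\in\cL$, and set $b_i=0$ for these. Then the $e_i$ form a basis of $\cE/N^C\cE$ over $R/N^C$, and $\cL/N^C\cE$ is spanned by the $N^{b_i}e_i$. Write
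\begin{equation}\label{eq:expansion}
mf^s=\sum_{i\in I}\epsilon_iN^{a_i}e_i \pmod{N^C\cE},
\end{equation}
with $I$ finite, $\epsilon_i\in R^\times$ and $0\leq a_i<C$. Since $m\neq0$, some $a_i$ is zero.

\begin{lemma}\label{lem:formulas}
With maxima taken over $i\in I$, we have
\[ \nu_{m,\alpha}=\max(b_i-a_i),\qquad \kappa_{m,\alpha}=\max(b_i-2a_i),\qquad \omega_{m,\alpha}=\max_{a_i=0}b_i. \]
\end{lemma}

\begin{proof}
All three maxima are nonnegative, because some $a_i$ is zero. The first and the last formula follow from \eqref{eq:defs}. The monodromy filtration of a direct sum is the direct sum of the monodromy filtrations. For $a<b$, the element $N^a$ of $R/N^b$ has weight $b-1-2a$. This gives the middle formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
(a) Lemma \ref{lem:formulas} gives $\omega_{m,\alpha}\leq\kappa$. If $a_i\geq1$, then $b_i-2a_i$ is at most $\nu_{m,\alpha}-1$ and at most $n_\alpha-2$. This proves the upper bound for $\kappa$.

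By Theorem \ref{thm:criterion}, the pole order of $Z_{e_i,e_j}$ is at most $\min\{b_i,b_j\}$, and the error term in \eqref{eq:expansion} contributes no pole. So the $(i,j)$ term of $Z_m$ has pole order at most
\[ \max\Bigl\{0,\ \frac{b_i+b_j}{2}-a_i-a_j\Bigr\}\leq\kappa. \]

(b) Units of $R$ can be replaced by polynomials modulo any power of $N$. Hence the $j$-th congruence is solvable if and only if $N^{\ell+j}u\in N^{\ell+2j+1}\Psi$. This means that each $i\in I$ satisfies $a_i>j$ or $a_i+\ell+j\geq b_i$. For fixed $i$, the strongest of these conditions occurs for $j=a_i$, and it reads $b_i-2a_i\leq\ell$.

(c) Put $\cG=\gr^W_{\kappa-1}\Psi$. Up to sign, the pairing $\Res_{s=-\alpha}Z_{w,w'}$ polarizes the Hodge--Lefschetz module $\Psi$; see \cite{SS} and \cite[\S\S3--4]{DLY}. Thus $\cG$ underlies a polarizable pure Hodge module, and in particular it is semisimple. Moreover, the pairing
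\[ S(w,w')=\Res_{s=-\alpha}N^{\kappa-1}Z_{w,w'} \]
identifies $\cG$ with its Hermitian dual $\cG^h$. Here $(-)^h$ is the exact contravariant functor of \cite{Kas87}.

Each simple summand of $\cG$ is the intersection complex of an irreducible summand of a polarized variation of Hodge structure on a smooth quasi-projective variety. Such a summand carries a flat nondegenerate Hermitian form, by \cite[Proposition 1.13]{Del87}. Hence $\cU^h\cong\cU$.

Suppose now that $o_{m,\alpha}<\kappa$. Then $S(u,u)=0$. Since $S$ is $\sD_X$-linear in the first variable and conjugate-linear in the second, it vanishes on $\cU\times\cU$. Therefore the surjection $\cG\cong\cG^h\to\cU^h\cong\cU$ factors through $\cG/\cU$. By semisimplicity, $\cU\oplus\cU$ embeds in $\cG$.
\end{proof}

\subsection{Two tools for constructing examples}
We call $(o_{m,\alpha},\omega_{m,\alpha},\kappa_{m,\alpha},\nu_{m,\alpha})$ the \emph{type} of $m$ at $\alpha$. When $m=1$, we call it the type of $f$.

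\begin{lemma}\label{lem:block}
Let $n\geq2$ and $e\in\cE$. Assume that $N^ne\in\cL$, that $Z_{e,e}$ has pole order $n$ at $-\alpha$, and that $mf^s-\epsilon Ne\in\cL$ for some $\epsilon\in R^\times$. Then $m$ has type $(n-2,0,n-2,n-1)$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:criterion} gives $N^{n-1}e\notin\cL$ and $Z_m\equiv\epsilon\bar\epsilon N^2Z_{e,e}$. Together with \eqref{eq:defs}, this yields the values of $o$, $\omega$ and $\nu$. Theorem \ref{thm:kappa}(a) then yields $\kappa$.
\end{proof}

\begin{lemma}\label{lem:products}
For $K\geq1$, the type of $f^K$ at $\alpha/K$ equals the type of $f$ at $\alpha$. If $f$ and $g$ are polynomials in disjoint sets of variables, then the type of $fg$ at $\alpha$ is the sum of the types of $f$ and $g$.
\end{lemma}

\begin{proof}
The substitution $s\mapsto Ks$ identifies $\cE$, $\cL$ and the zeta function of $f$ with those of $f^K$. This proves the first claim.

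For the second, note that $\cE_{fg}=\cE_f\otimes_R\cE_g$ and $\cL_{fg}=\cL_f\otimes_R\cL_g$. Take $C>\deg b_f+\deg b_g$. The tensor product of two adapted bases is adapted, with exponents $(a_i+a'_j,\,b_i+b'_j)$. The pairs with $a_i+a_j'\geq C$ do not affect the maxima in Lemma \ref{lem:formulas}. Hence $\omega$, $\kappa$ and $\nu$ are additive.

Finally, $|fg|^{2s}=|f|^{2s}\otimes|g|^{2s}$. Neither factor vanishes at $s=-\alpha$, and a tensor product of nonzero distributions is nonzero. So the pole orders add.
\end{proof}

\section{Poles at weight level zero}

In this section, we prove Theorem \ref{thm:examples}. Throughout, $\alpha=3/2$ and $N=s+3/2$. We denote by $d\mu$ the Lebesgue measure, and we put $d^*\mu=d\mu/|x_1\cdots x_n|^2$ on $\C^n$.

\subsection{A family of toric integrals}
Let $n\geq2$, and fix positive integers $a_i,p_i$ with $\sigma=\sum_ia_i/p_i<1$. Consider
\[ g=x^a+x_1^{p_1}+\dots+x_n^{p_n},\qquad x^a=x_1^{a_1}\cdots x_n^{a_n}. \]
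The Newton polyhedron of $g$ has $n$ compact facets, and they meet at the vertex $a$. The $j$-th one is given by $\langle w_j,\cdot\rangle=1$, where
\begin{equation}\label{eq:weights}
w_{j,i}=\frac1{p_i}\quad(i\neq j),\qquad w_{j,j}=\frac1{p_j}+\frac{1-\sigma}{a_j}.
\end{equation}
Let $d_j$ be the least positive integer with $d_jw_j\in\Z^n$. The vector $d_jw_j$ is then primitive.

For $k\in\Z$ and $\gamma,\gamma'\in\Q^n_{>0}$ with $\gamma-\gamma'\in\Z^n$, set
\[ J(\psi;s)=\int_{\C^n}g^s\,\bar g^{\,s-k}\,x^\gamma\bar x^{\gamma'}\,\psi\,d^*\mu,\qquad \psi\in C_c^\infty(\C^n). \]
We treat this integral by Varchenko's toric method \cite{Var76}. We use a simplicial fan, so as not to introduce superfluous divisors.

\begin{lemma}\label{lem:toric}
The function $J(\psi;s)$ continues meromorphically, and the following hold.
\begin{enumerate}
\item[(i)] Its pole order at $s_0\notin\Z$ is at most the number of indices $j$ with $d_j(s_0+\langle w_j,\gamma\rangle)\in\Z_{\leq0}$.
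\item[(ii)] If $k=0$ and $\gamma=\gamma'=a/2$, then the coefficient of $(s+\frac12)^{-n}$ is a positive constant times $\psi(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide the normal fan of the Newton polyhedron into simplicial cones without adding rays. The rays are spanned by the coordinate vectors and by the $d_jw_j$. The resulting toric variety is an orbifold, proper and birational over $\C^n$. By a partition of unity, it suffices to work in the orbifold chart of a maximal cone. If $v_1,\dots,v_n$ are its primitive generators, this chart is given by $x_i=\prod_ly_l^{v_{l,i}}$.

In this chart, $d^*\mu(x)$ is a positive multiple of $d^*\mu(y)$, and $g=\tilde g\prod_ly_l^{d(v_l)}$. Here $d(v)=0$ for a coordinate vector and $d(d_jw_j)=d_j$.

The $n+1$ exponents of $g$ are affinely independent, because $\sigma\neq1$. Hence no initial form of $g$ has a singular zero in the torus. It follows that $\{\tilde g=0\}$ is smooth and transversal to all coordinate strata.

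Locally, the integrand is therefore a smooth function, entire in $s$, times a tensor product of factors of two kinds. The first is $\tilde g^s\overline{\tilde g}{}^{\,s-k}$, which has poles only at integers. The others are
\[ y_l^{A}\,\bar y_l^{A'}d^*\mu(y_l),\qquad A=d(v_l)s+\langle v_l,\gamma\rangle,\quad A-A'\in\Z. \]
For a coordinate vector, such a factor is integrable and independent of $s$. For the other rays, it has at most simple poles, and only where $A\in\Z_{\leq0}$. This proves (i).

In (ii), we have $\langle w_j,a/2\rangle=\frac12$ for all $j$. A pole of order $n$ can come only from the origin of the chart spanned by all the $d_jw_j$. There $\tilde g(0)=1$, and the $j$-th factor has residue $(\pi/d_j)\delta_0$.
\end{proof}

For $k\in\Z$ and $l\in\Z_{\geq0}$, define
\[ T(\psi)=\int g^{s+1}\,\bar g^{\,s-k}\,\bar x_1^{\,l}\,|x^a|\,\psi\,d^*\mu,\qquad
T'(\psi)=\int x_1^{p_1}g^{s}\,\bar g^{\,s-k}\,\bar x_1^{\,l}\,|x^a|\,\psi\,d^*\mu. \]

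\begin{prop}\label{prop:key}
Set $\beta=\frac{a_1}{p_1(1-\sigma)}$. At $s=-3/2$, the function $T(\psi)$ has pole order at most $n$, and
\[ T(x_i\psi)\equiv0\quad(1\leq i\leq n),\qquad (s+1)\,T'(\psi)\equiv-\beta N\,T(\psi). \]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:toric}(i) with $s+1$ in place of $s$. The choice $\gamma=a/2$ gives the bound on the pole order. Multiplication by $x_i$ increases $\langle w_j,\gamma\rangle$ by $w_{j,i}>0$ for every $j$. So $T(x_i\psi)\equiv0$.

Consider the vector field
\[ \xi=\frac1{p_1}x_1\partial_1+\beta\sum_{i=1}^n\frac1{p_i}x_i\partial_i. \]
Our choice of $\beta$ gives $\xi x^a=\beta x^a$. Hence $\xi g=\beta g+x_1^{p_1}$ and $\xi|x^a|=\frac\beta2|x^a|$, so that
\[ \xi\bigl(g^{s+1}|x^a|\bigr)=\bigl(\beta Ng^{s+1}+(s+1)x_1^{p_1}g^s\bigr)|x^a|. \]
The measure $d^*\mu$ is torus invariant, and $\xi$ kills antiholomorphic functions. Integration by parts for $\operatorname{Re}s\gg0$ thus gives
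\[ \beta NT(\psi)+(s+1)T'(\psi)=-T(\xi\psi). \]
The right-hand side is $\equiv0$, since $\xi\psi$ is a sum of terms $x_i\psi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
Take $a_i=2$ and $p_i=p$, so that $f=g$ and $|x^a|d^*\mu=d\mu$. Put $e=f^{s+1}$ and $l=0$. Then $T=Z_{e,f^{s-k}}$ and $T'=Z_{mf^s,f^{s-k}}$.

By Proposition \ref{prop:key} and Theorem \ref{thm:criterion}, both $N^ne$ and $(s+1)mf^s+\beta Ne$ lie in $\cL$. By Lemma \ref{lem:toric}(ii), $Z_{e,e}$ has pole order $n$. Now apply Lemma \ref{lem:block}.
\end{proof}

\subsection{Quadratic forms of odd rank}
Let $q=z_1^2+\dots+z_r^2$ with $r\geq3$ odd, and write $x'=(x_2,\dots,x_n)$. Let $\pi\colon\C^r\times\C^{n-1}\to\C^n$ be the map $(z,x')\mapsto(q(z),x')$. The next lemma is a special case, with parameters, of Barlet's expansion of fiber integrals \cite{Bar82}.

\begin{lemma}\label{lem:quadric}
For each $\varphi\in C_c^\infty(\C^r\times\C^{n-1})$, there are $\varphi_0,\varphi_1\in C_c^\infty(\C^n)$ with
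\[ \pi_*(\varphi\,d\mu)=\bigl(\varphi_0+|x_1|^{r-2}\varphi_1\bigr)d\mu,\qquad \varphi_1(0)=c_r\varphi(0). \]
The constant $c_r$ is nonzero and depends only on $r$.
\end{lemma}

\begin{proof}
The Fourier transform of $\pi_*(\varphi\,d\mu)$ in $x_1$ is $\int e^{i\operatorname{Re}(\lambda q)}\varphi\,d\mu(z)$. By stationary phase \cite[\S7.7]{Hor}, it has an asymptotic expansion
\[ |\lambda|^{-r}\sum_{i,j\geq0}c_{ij}(x')\lambda^{-i}\bar\lambda^{-j}\qquad(|\lambda|\to\infty), \]
which can be differentiated in $x'$. The $c_{ij}$ are smooth with supports in a fixed compact set, and $c_{00}$ is a nonzero constant times $\varphi(0,x')$.

By homogeneity, the Fourier transform of $|x_1|^{r-2}x_1^i\bar x_1^j$ is a constant multiple of $|\lambda|^{-r}\lambda^{-i}\bar\lambda^{-j}$ away from $\lambda=0$. The constant is nonzero, because this function is not a polynomial when $r$ is odd.

By Borel's lemma, we can therefore choose $\varphi_1$ so that the Fourier transform of $|x_1|^{r-2}\varphi_1$ has the expansion above. The difference $\varphi_0$ has compact support. Its Fourier transform decreases rapidly, together with all $x'$-derivatives, so $\varphi_0$ is smooth.
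\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Take $r=7$, $a=(1,2,\dots,2)$ and $(p_1,\dots,p_n)=(3,p,\dots,p)$. Then $\sigma<1$ and $f=g\circ\pi$. We have $\frac{1-\sigma}2=\frac13-\frac{n-1}p$, so \eqref{eq:weights} shows that each $d_j$ divides $3p$. In particular, each $d_j$ is odd.

Now apply Lemma \ref{lem:toric}(i) with $\gamma=\gamma'=(1,\dots,1)$. It shows that no integral $\int g^{s-j}\bar g^{\,s-k}\psi\,d\mu$ with $j,k\in\Z$ has a pole at $-3/2$. So when we push forward by $\pi$, the function $\varphi_0$ of Lemma \ref{lem:quadric} can be ignored.

Put $e=\pi^*(\partial_1^3g^{s+1})\in\cM[s]f^s$ and $l=3$. Note that $|x^a|d^*\mu=|x_1|^{-1}d\mu$, and hence $|x_1|^5d\mu=x_1^3\bar x_1^3|x^a|d^*\mu$. Therefore
\[ Z_{f^s,f^{s-k}}(\varphi)\equiv T'(\varphi_1),\qquad Z_{f^{s+1},f^{s-k}}(\varphi)\equiv T(x_1^3\varphi_1)\equiv0. \]
Next, the Leibniz rule gives
\[ \partial_1^3(|x_1|^5\varphi_1)=\bar x_1^3|x_1|^{-1}\bigl(\tfrac{15}8\varphi_1+x_1\psi\bigr) \]
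for some $\psi\in C_c^\infty(\C^n)$. Integrating by parts, we obtain
\[ Z_{e,f^{s-k}}(\varphi)\equiv-\tfrac{15}8\,T(\varphi_1). \]
By Proposition \ref{prop:key} and Theorem \ref{thm:criterion}, we conclude that
\begin{equation}\label{eq:three}
f^{s+1}\in\cL,\qquad N^ne\in\cL,\qquad (s+1)f^s-\tfrac{8\beta}{15}Ne\in\cL.
\end{equation}

It remains to compute $Z_{e,e}$. The derivatives of $|x_1|^5$ of order at most $6$ are homogeneous of degree at least $-1$, so they agree with its distributional derivatives. Thus
\[ \partial_1^3\bar\partial_1^3(|x_1|^5\varphi_1)=|x_1|^{-1}\psi', \]
where $\psi'\in C_c^\infty(\C^n)$ and $\psi'(0)=(\frac{15}8)^2\varphi_1(0)$. Integration by parts gives
\[ Z_{e,e}(\varphi)\equiv\int|g|^{2s+2}|x^a|\,\psi'\,d^*\mu. \]
If $\varphi(0)\neq0$, this has pole order $n$ by Lemma \ref{lem:toric}(ii). Lemma \ref{lem:block} now shows that $f$ has type $(n-2,0,n-2,n-1)$.

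Finally, the first relation in \eqref{eq:three} gives $\cL=\sD_R\cdot f^{s+1}$, so $\nu_{1,3/2}=\mult_{s=-3/2}b_f(s)$. Evaluating the third relation at $s=-3/2$ gives $f^{-3/2}\in\sD\cdot f^{-1/2}$.
\end{proof}

\section{Isotropic classes and the list of all triples}

In this section, we construct a polynomial of type $(0,1,1,1)$ and prove Theorem \ref{thm:triples}. The construction rests on the classical fact that the invariant Hermitian form of a hypergeometric local system can be indefinite; see \cite{DM86}.

\subsection{A hypergeometric integral}
For $\tau\in\C\setminus\{0,1\}$, let $P_\tau(y)=y^3(y-1)(y-\tau)$. The distribution $|P_\tau|^{2s}$ on $\C$ has poles only in $\frac13\Z$. Its value at $s=-\frac7{10}$ is $O(|y|^{-7})$ at infinity. We can therefore define
\[ \rho(\tau)=\int_\C|P_\tau(y)|^{-7/5}\,d\mu(y), \]
where the integral near $y=0$ is understood by analytic continuation. The function $\rho$ is smooth and real-valued.

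\begin{lemma}\label{lem:zero}
There is $\tau_0\in(0,1)$ with $\rho(\tau_0)=0$ and $\partial_{\bar\tau}\rho(\tau_0)\neq0$.
\end{lemma}

\begin{proof}
As $\tau\to1$, the contribution of a small disc around $y=0$ stays bounded. Elsewhere the integrand is positive, and its limit has the non-integrable singularity $|y-1|^{-14/5}$. By Fatou's lemma, $\rho(\tau)\to+\infty$.

For $\tau\to0^+$, the substitution $y\mapsto\tau y$ gives
\[ \tau^{18/5}\rho(\tau)=\int|y|^{-21/5}|y-1|^{-7/5}|1-\tau y|^{-7/5}d\mu. \]
The region $|y|\geq\frac1{2\tau}$ contributes $O(\tau^{18/5})$. On its complement, the last factor is bounded, and it tends to $1$ smoothly on compact sets. So the limit is the complex beta integral
\[ \int|y|^{-21/5}|y-1|^{-7/5}d\mu=\pi\,G\bigl(-\tfrac{11}{10}\bigr)G\bigl(\tfrac3{10}\bigr)G\bigl(\tfrac95\bigr),\qquad G(t)=\frac{\Gamma(t)}{\Gamma(1-t)}. \]
Since $G(t)$ has the sign of $\sin\pi t$, this limit is negative. Hence $\rho$ changes sign on $(0,1)$, and it has a zero $\tau_0$ there.

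To show that $\partial_{\bar\tau}\rho(\tau_0)\neq0$, we derive a differential equation for $\rho$. We have
\[ \partial_y\Bigl(\frac{y(y-1)}{y-\tau}|P_\tau|^{2s}\Bigr)=\frac{Q(y)}{(y-\tau)^2}|P_\tau|^{2s}, \]
where $Q$ is quadratic in $y$ and $Q(\tau)=(s-1)\tau(\tau-1)$. Expanding $Q$ in powers of $y-\tau$, we can write the right-hand side as $L|P_\tau|^{2s}$. Here $L$ is a holomorphic differential operator in $\tau$ with leading term $s^{-1}\tau(\tau-1)\partial_\tau^2$.

Continue this identity of distributions to $s=-\frac7{10}$ and integrate over $\C$. This gives $L\rho=0$. As $\rho$ is real, we also have $\bar L\rho=0$. So the four functions $\partial_\tau^i\partial_{\bar\tau}^j\rho$, for $0\leq i,j\leq1$, satisfy a linear first-order system along $(0,1)$.

Suppose that $\partial_{\bar\tau}\rho(\tau_0)=0$. Then $\partial_\tau\rho(\tau_0)=0$ as well. Let $\eta$ be the holomorphic solution of $L\eta=0$ near $(0,1)$ with $\eta(\tau_0)=0$ and $\eta'(\tau_0)=1$. Uniqueness for the system gives $\rho=c|\eta|^2$ on $(0,1)$, with $c=\partial_\tau\partial_{\bar\tau}\rho(\tau_0)$. This contradicts the change of sign.
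\end{proof}

\begin{prop}\label{prop:isotropic}
Let $q=z_1^2+\dots+z_5^2$, and let $\tau_0$ be as in Lemma \ref{lem:zero}. Then
\[ f=x_2^3(x_2-q)(x_2-\tau_0q) \]
has type $(0,1,1,1)$ at $\alpha=\frac7{10}$.
\end{prop}

\begin{proof}
Put $h_\tau=x_2^3(x_2-x_1)(x_2-\tau x_1)$ and $h=h_{\tau_0}$, so that $f=h\circ\pi$ with $r=5$ and $n=2$. By Lemma \ref{lem:quadric}, every $Z_{w,w'}(\varphi)$ is an $R$-linear combination of integrals
\[ \int_{\C^2}h^{s-j}\,\bar h^{\,s-k}\bigl(\varphi_0+|x_1|^3\varphi_1\bigr)d\mu. \]
Blowing up the origin makes $\{x_1h=0\}$ a normal crossing divisor. The strict transforms of the lines contribute poles only in $\frac13\Z$. The exceptional curve contributes simple poles, and for the term with $\varphi_0$ these lie in $\frac15\Z$.

So all poles at $-\frac7{10}$ are simple and come from $\varphi_1$. By Theorem \ref{thm:criterion}, $N\Psi=0$. Lemma \ref{lem:formulas} then gives $\omega_{1,\alpha}=\kappa_{1,\alpha}=\nu_{1,\alpha}\leq1$.

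In the chart $x_2=x_1y$, we have
\[ |h|^{2s}|x_1|^3d\mu=|x_1|^{10s+7}\,|P_{\tau_0}(y)|^{2s}\,d^*\mu(x_1)\,d\mu(y). \]
Thus $-\frac7{10}$ is the first pole along the exceptional curve, and its residue is obtained by restricting to that curve:
\[ \Res_{s=-7/10}Z_1(\varphi)=\tfrac\pi5\,\varphi_1(0)\,\rho(\tau_0)=0. \]
Hence $o_{1,\alpha}=0$.

On the other hand, let $w'=s\,\pi^*(\partial_\tau h_\tau|_{\tau=\tau_0})f^{s-1}$. Since $\partial_\tau h_\tau/h_\tau=\partial_\tau P_\tau/P_\tau$, the same computation gives
\[ \Res_{s=-7/10}Z_{f^s,w'}(\varphi)=\tfrac\pi5\,\varphi_1(0)\,\partial_{\bar\tau}\rho(\tau_0). \]
This is nonzero when $\varphi(0)\neq0$. So $f^s\notin\cL$, and $\nu_{1,\alpha}=1$.
\end{proof}

\subsection{All triples occur}

\begin{proof}[Proof of Theorem \ref{thm:triples}]
The implication (c)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b) is \eqref{eq:LY}. Assume (b). By the first part of Lemma \ref{lem:products}, we have polynomials with the following types at $\alpha=\frac1{10}$.
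\begin{itemize}
\item For $k\geq0$, let $A_k$ be the $15$-th power of the polynomial in Theorem \ref{thm:examples}(a) with $n=k+2$. It has type $(k,0,k,k+1)$.
\item Let $B$ be the $7$-th power of the polynomial in Proposition \ref{prop:isotropic}. It has type $(0,1,1,1)$.
\item The monomial $x^{10}$ has a simple root and a simple pole at $-\frac1{10}$. By Theorem \ref{thm:kappa}(a), it has type $(1,1,1,1)$.
\end{itemize}
We multiply copies of these in disjoint sets of variables, so that the types add.

If $\nu=0$, take $f=x$. Otherwise, put $o'=\min\{o,\omega\}$. Take $o'$ copies of $x^{10}$ and $\omega-o'$ copies of $B$. If $\nu=\omega$, then $o=o'$ and we are done.

If $\nu>\omega$, then $k=o-o'$ satisfies $0\leq k\leq\nu-\omega-1$. Add one copy of $A_k$ and $\nu-\omega-k-1$ copies of $A_0$. The product has the required invariants.
\end{proof}

\begin{remark}
When $o\geq\omega$, no factor $B$ is used, so these examples have $o=\kappa$. Hence the bound $o_{m,\alpha}\leq\kappa_{m,\alpha}$ is attained for every possible value of $(\omega_{m,\alpha},\kappa_{m,\alpha},\nu_{m,\alpha})$.
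\end{remark}

\section{The Hodge filtration}

In this section, we prove Theorem \ref{thm:hodge}. Let $q=z_1^2+\dots+z_4^2$ and $f=q^2+y^5$ on $X=\C^5$, and abbreviate $V^\beta=V^\beta\iota_+\cM$. We grade $\cM[s]f^s$ by
\[ \wt(z_i)=\tfrac14,\qquad \wt(y)=\tfrac15,\qquad \wt(s)=\wt(f^s)=0. \]
By uniqueness of the $V$-filtration, each $V^\beta$ is a graded subspace. We use two general facts, valid for $\ell\geq0$.
\begin{enumerate}
\item[(F1)] Evaluation at $s=-1$ maps $V^1\cap F_{\ell+1}\iota_+\cO_X$ onto $F_\ell(\cM f^{-1})$; see \cite{MP20} and the proof of \cite[Corollary 5.23]{LY}.
\item[(F2)] If $\deg p_{m,1}\leq\ell$, then $p_{m,1}(s)mf^s\in F_{\ell+1}\iota_+\cO_X$ \cite[Proposition 5.22]{LY}.
\end{enumerate}
Here $F_1\iota_+\cO_X=\cO_Xf^s$ and $F_2\iota_+\cO_X=\cO_Xf^s+s\,\cO_Xf^{s-1}$.

On $\{z\neq0\}$, the map $(q,y)$ is smooth, and $f$ is the pullback of the plane curve $t^2+y^5$. The $V$-filtration induces the multiplier ideals on $\cO_X$ \cite{BS05}. For this curve, the jumping numbers below $1$ are $\frac7{10}$ and $\frac9{10}$, with ideals $(t,y)$ and $(t,y^2)$. Hence on $\{z\neq0\}$ we have
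\begin{equation}\label{eq:multiplier}
V^1\cap\cO_Xf^s=(q,y^2)f^s.
\end{equation}
Moreover, at every point of $\Sigma=\{q=y=0,\ z\neq0\}$,
\begin{equation}\label{eq:classes}
0\neq[f^s]\in\gr_V^{7/10},\qquad 0\neq[yf^s]\in\gr_V^{9/10}.
\end{equation}

\begin{lemma}\label{lem:w}
The element $w=(1+2sq^2/f)f^s$ lies in $V^1$.
\end{lemma}

\begin{proof}
On $\{z\neq0\}$, choose local coordinates that include $q$ and $y$. Then $w=\partial_q(qf^s)$, which lies in $V^1$ by \eqref{eq:multiplier}. At the other points different from the origin, $f$ is invertible and there is nothing to prove.

Suppose that $w\in V^\beta\setminus V^{>\beta}$ with $\beta<1$. Its class in $\gr_V^\beta$ is supported at the origin. So for some monomial $M$, the class $[Mw]$ is nonzero and is killed by all the variables. Then
\[ 0=\Bigl(\tfrac14\sum_i\partial_{z_i}z_i+\tfrac15\partial_yy\Bigr)[Mw]=\bigl(s+\tfrac65+\wt(M)\bigr)[Mw]. \]
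Since $s+\beta$ is nilpotent on $\gr_V^\beta$, this forces $\beta\geq\frac65$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:weightzero}
If $mf^{-1}\in\cQ_1$, then the weight zero component $m_0$ of $m$ satisfies $sm_0f^s\in V^1$.
\end{lemma}

\begin{proof}
The assertion is linear in $m$, so it suffices to check it on a spanning set of $\cQ_1$.

First suppose $p_{m,1}=1$. By (F2) and \eqref{eq:multiplier}, $m$ is a polynomial lying in $(q,y^2)$ on $\{z\neq0\}$. This ideal is primary, so $m\in(q,y^2)$. All components of $m$ then have weight at least $\frac25$. An operator of order one lowers weights by at most $\frac14$. Thus $m_0=0$ whenever $mf^{-1}\in F_1\sD_X\cdot\cQ_0$.

Next suppose $p_{m,1}=s+\beta$ with $\beta\neq0$. By (F2), $m$ is a polynomial. If $m(0)\neq0$, then $m$ is a unit at some point of $\Sigma$, and $(s+\beta)f^s\in V^1$ near that point. So $s+\beta$ kills both classes in \eqref{eq:classes}. This requires $\beta=\frac7{10}$ and $\beta=\frac9{10}$, which is absurd. Hence $m_0=m(0)=0$.

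Finally, suppose $p_{m,1}=s$. Then $smf^s\in V^1$, and so $sm_0f^s\in V^1$ because $V^1$ is graded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Put $m=1-2q^2/f$. It has weight zero, and $mf^{-1}=(y^5-q^2)/f^2$. This element is the value of $w$ at $s=-1$. So it lies in $F_1(\cM f^{-1})$, by Lemma \ref{lem:w} and (F1).

If it belonged to $\cQ_1$, then Lemma \ref{lem:weightzero} would give $smf^s\in V^1$. We would get
\[ (s+1)f^s=w+smf^s\in V^1. \]
But $s+1$ is invertible on $\gr_V^{7/10}$, so this contradicts \eqref{eq:classes}.
\end{proof}

\end{document}
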